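# Optimal regularity of the entropy for random walks on acylindrically hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonelementary random walks on hyperbolic and acylindrically hyperbolic groups, with arbitrary support. If $-\ln p$ has a moment of order $\alpha\ge1$, the entropy is a $C^\gamma$ function of the probability $p$ for all $\gamma<2\alpha$. If $-\ln p$ has an exponential moment, the entropy is $C^\infty$, in the Gevrey class of order 2. Both results are optimal. Analyticity can fail even for nondegenerate, finitely supported walks.

## 1. Introduction

This paper extends the entropy part of Ledrappier's theorem [L] to walks with arbitrary support on groups acting on hyperbolic spaces, and finds the best regularity that holds there. Let $p$ be a probability on a countable group $G$, with support $F$ and convolution powers $p^{(n)}$. If $H(p)=-\sum p(x)\ln p(x)$ is finite, the entropy of the walk is
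$$h_p=\lim_n \frac1n H(p^{(n)}).$$
Put $\Gamma=\bigcup_{n\ge0}F^n$. The walk is *nondegenerate* if $\Gamma=G$. We assume the following, with terms recalled in Section 2.

**(H)** *$G$ acts by isometries on a separable, geodesic, Gromov hyperbolic space $\mathcal H$. The semigroup $\Gamma$ contains two loxodromic elements with no common fixed point at infinity, and it contains a loxodromic WPD element.*

This holds if $G$ is hyperbolic and $F$ generates a nonelementary subgroup. It also holds for every nondegenerate walk on an acylindrically hyperbolic group, for instance a nonelementary relatively hyperbolic group or mapping class group.

For $f\in\ell^\infty(F)$, put $p_f=e^fp/\sum e^fp$. When $F$ is finite, these are all the probabilities with support $F$. Derivatives are Fréchet derivatives, and $C^\gamma$ is the local Hölder class when $\gamma$ is not an integer.

**Theorem 1.1.** *Assume* (H).

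(i) *If $\sum p(x)|\ln p(x)|^\alpha<\infty$ for some $\alpha\ge1$, then $f\mapsto h_{p_f}$ is $C^\gamma$ on $\ell^\infty(F)$ for every $\gamma<2\alpha$.*

(ii) *If $\sum p(x)^{1-\varepsilon}<\infty$ for some $\varepsilon>0$, then $f\mapsto h_{p_f}$ is $C^\infty$. Locally, its derivative of order $k$ has norm at most $C^{k+1}(k!)^2$, for all $k$.*

Thus finite entropy alone gives $C^\gamma$ for all $\gamma<2$. On a finitely generated group, a moment of order $\alpha$ for the word length implies the hypothesis of (i), and an exponential moment implies that of (ii). Neither conclusion can be improved.

**Theorem 1.2.** *Let $G$ be the free group on $u,v$.*

(i) *For every $\alpha\ge1$, there is a probability $p$ satisfying* (H)*, with a moment of order $\alpha$ for the word length, such that $f\mapsto h_{p_f}$ is $C^{2\alpha}$ in no neighborhood of $0$.*

(ii) *If $p$ is uniform on $\{u,uv,vu\}$, the derivatives of $f\mapsto h_{p_f}$ at $0$ satisfy no bound $C^{k+1}(k!)^\sigma$ with $\sigma<2$.*

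These examples are degenerate. The next ones are not.

**Theorem 1.3.** *There are nondegenerate probabilities $p$ of each of the following kinds for which $f\mapsto h_{p_f}$ is not analytic at $0$:*

(a) *on the free group of rank two, with an exponential moment of any prescribed order;*

(b) *with finite support, on a finitely generated free product $A*\mathbb Z$.*

For nondegenerate, finitely supported walks on hyperbolic groups, Ledrappier [L] proved that the entropy is Lipschitz, Mathieu [M] that it is differentiable, and Gouëzel [Go1] that it is analytic. Gouëzel also raised the cases of degenerate and of infinitely supported walks. Theorems 1.2 and 1.3 show that analyticity is lost if any one of the three hypotheses is dropped. In each case, Theorem 1.1 gives what remains true.

On acylindrically hyperbolic groups, Mathieu and Sisto [MS] proved Lipschitz continuity and differentiability, under assumptions that include an exponential moment. Under finite entropy alone, Choi [Ch] proved continuity, extending [EK], and pointed out the problem of differentiability. Theorem 1.1(i) solves that problem for bounded multiplicative perturbations, a smaller class than the one Choi treats for the escape rate. We do not study the escape rate here, and we do not reprove the analyticity theorem of [Go1].

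The proofs in [L] and [Go1] rest on Ancona's inequalities, which are not available in our setting. We express $h_p$ through the Green function, as in [BHM], and estimate cross ratios of the Green function on average. By Fomin's identity [F], this amounts to showing that two bridges of the walk meet with high probability. To show this, we parametrize a geodesic by the information it carries instead of by its length (Section 3). Two typical paths with the same endpoints then come close many times, and the Poisson boundary allows each to switch to the other (Section 4). Theorem 1.1 follows by interpolation in Section 5. The examples are in Sections 6 and 7.

Our pivots are a variant of Gouëzel's [Go2], and the defect in Section 3.3 is the one used in [MS]. The switching argument was suggested by the transition classes of [AHJ]. A loss of analyticity like that of Theorem 1.2(ii) is known for hidden Markov chains [HM].

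Throughout, $C$ and $c$ are positive constants that may change at each occurrence. In Sections 2–5, $q$ ranges over a set $\mathcal O=\{p_f:\|f\|_\infty<c\}$, which we shrink finitely many times. Constants are uniform in $q\in\mathcal O$.

## 2. Preliminaries

### 2.1. Hyperbolic spaces

Fix $o\in\mathcal H$. For $x,y\in G$, let $d(x,y)$ be the distance from $xo$ to $yo$, and put $|x|=d(e,x)$. The Gromov product is $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$, and we omit $w$ when $w=e$. It satisfies $(x|y)_w+(w|y)_x=d(w,x)$ and
$$(x|y)_w\ge\min\{(x|z)_w,(y|z)_w\}-\delta.\tag{2.1}$$
In particular,
$$(x|y)_w\le r\ \text{ and }\ (y|z)_w>r+\delta\quad\Longrightarrow\quad(x|z)_w\le r+\delta.\tag{2.2}$$
The triangle inequality gives
$$(e|z)_y\le(e|z)_x+(x|z)_y,\qquad (x|z)_y\le(e|y)_x+(e|z)_y.\tag{2.3}$$
Put $N(z,r)=\{x:(e|z)_x\le r\}=\{x:(x|z)\ge|x|-r\}$. By (2.1),
$$d(x,y)\le\big||x|-|y|\big|+2r+2\delta\qquad\text{for }x,y\in N(z,r).\tag{2.4}$$

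Call $g$ *$K$-rigid* if only finitely many $x\in G$ satisfy $|x|\le K$ and $d(g,xg)\le K$. A loxodromic element $w$ is *WPD* if, for each $K$, all large powers of $w$ are $K$-rigid.

**Lemma 2.1.** *Let $r\ge\max(1,2\delta)$, and let $A$ be a finite set of $15r$-rigid elements. The number of pairs $x,y\in N(z,3r)$ with $x^{-1}y\in A$ and $t\le|x|\le t+1$ is bounded independently of $z$ and $t$.*

*Proof.* Take two such pairs $(x,xg)$ and $(x',x'g)$, with the same $g$ and the same sign of $|xg|-|x|$. By (2.4), $d(x,x')\le8r$, and $\big||xg|-|x|\big|$ lies in $[|g|-7r,|g|]$. The same holds for $x'$. So $\big||xg|-|x'g|\big|\le8r$, and $d(xg,x'g)\le15r$ by (2.4). By rigidity, $x^{-1}x'$ belongs to a fixed finite set. ∎

### 2.2. Random walks

Let $X_n=\omega_1\cdots\omega_n$, where the steps $\omega_i$ are independent with law $q$. We write $\mathbb P_q,\mathbb E_q$, and drop the index when $q=p$. By Maher and Tiozzo [MT1, Theorem 1.1], $X_no$ converges almost surely to a point $X_\infty\in\partial\mathcal H$ whose law has no atom. The same holds for the walk with steps $\omega_i^{-1}$. The next two lemmas are variants of results in [MT1, MT2].

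**Lemma 2.2.** *For every $\varepsilon>0$ there is $R$ such that, for all $y\in G$,*
$$\mathbb P\big(\sup_n(X_n|y)>R\big)\le\varepsilon,$$
*and the same holds for the walk with steps $\omega_i^{-1}$.*

*Proof.* Let $X'$ be an independent copy of $X$. By (2.1), the square of this probability is at most $\mathbb P(\sup_{n,m}(X_n|X'_m)>R-\delta)$. This supremum is almost surely finite, because $X_\infty\ne X'_\infty$. ∎

Since $|X_n|\to\infty$, it follows that $\sup_up^{(n)}(N(u,r))\to0$ for every $r$.

**Lemma 2.3.** *For every $K$, the probability that $X_n$ is $K$-rigid tends to $1$.*

*Proof.* Take $R$ from Lemma 2.2 with $\varepsilon=1/2$. Put $r=R+\delta$ and $K'=5K+2r+2\delta$. If $|x|\le K$, $d(g,xg)\le K$ and $z\in N(g,r)$, then $xz\in N(g,r+2K)$, so $d(z,xz)\le K'$ by (2.4). Hence $g$ is $K$-rigid as soon as $z,zv\in N(g,r)$ for some $z$ and some $K'$-rigid $v$.

Choose a $K'$-rigid element $v\in F^l$ with $|v|>2R+\delta$, and extend the walk to negative times. With probability at least $p^{(l)}(v)/4$, we have $X_l=v$, $(X_a|v)\le R$ for all $a\le0$, and $(e|X_b)_v\le R$ for all $b\ge l$. On this event, (2.2) gives $(X_a|X_b)_e\le r$ and $(X_a|X_b)_v\le r$. By ergodicity, almost surely some forward shift of this event occurs. ∎

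### 2.3. The Green function

The group generated by $F$ is nonamenable, so convolution by $p$ has spectral radius less than $1$ on $\ell^2$ [DG]. Some power of this operator has norm less than $1$, and this persists for nearby $q$. Therefore
$$q^{(n)}(x)\le C\zeta^n\qquad\text{for some }\zeta<1.\tag{2.5}$$
In particular, $h:=h_p$ is positive. Set
$$\mathcal G=\sum_{n\ge0}q^{(n)},\qquad\mathcal G_N=\sum_{n\le N}q^{(n)},\qquad\lambda=\sum_{n\ge0}\frac{p^{(n)}}{(n+1)(n+2)},\qquad S_n=\sum_{i\le n}\ln\frac2{p(\omega_i)},$$
and $\mathcal G(x,y)=\mathcal G(x^{-1}y)$. We assume $p/2\le q\le2p$. A path of length $n$ then has probability at least $e^{-S_n}$, and $\lambda(X_n)\ge e^{-S_n}/3$.

We treat the two cases of Theorem 1.1 together by putting
$$(\kappa_n,\vartheta_n)=(n^{1-\alpha},\ \ln(n+1))\ \text{ in case (i)},\qquad(\kappa_n,\vartheta_n)=(e^{-cn},\ n)\ \text{ in case (ii)}.$$
For $C_0=2\sup_q\mathbb E_qS_1$, and for each $\eta>0$ if $\mathcal O$ is small enough, we have
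$$\mathbb P_q(S_n>C_0n)\le C\kappa_n,\qquad\mathbb E_q[S_n;\,S_n>C_0n]\le Cn\kappa_n,\tag{2.6}$$
$$\mathbb P_q\big(-\ln\lambda(X_n)>(1+\eta)hn\big)\le C\kappa_n.\tag{2.7}$$
These bounds are trivial for $\alpha=1$. In case (ii) we use Chernoff's inequality. For $\alpha>1$ we use the Fuk–Nagaev inequality [N]: a sum of $n$ i.i.d. variables with bounded moment of order $\alpha$ exceeds its mean by $t\ge\varepsilon n$ with probability at most $C_\varepsilon nt^{-\alpha}$. For (2.7), choose $l$ with $H(p^{(l)})<(1+\eta/2)hl$. Then bound $-\ln p^{(n)}(X_n)$ by the sum of the variables $-\ln p^{(l)}(X_{(i-1)l}^{-1}X_{il})$ and the contribution of the remaining steps.

Put $Y_n=\ln(\mathcal G(X_n)/q^{(n)}(X_n))\ge0$. We have $\mathbb E_q[\mathcal G_N(X_n)/q^{(n)}(X_n)]\le N+1$ and $\mathcal G\le\mathcal G_N+C\zeta^N$. Take $N=\lceil e^{s/2}\rceil$ and apply Markov's inequality to this ratio and to $S_n$. We get
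$$\mathbb P_q(Y_n>s)\le Cne^{-s/2}.\tag{2.8}$$
If a variable $Y$ has such a tail, truncation at $C\vartheta_n$ shows that, for every event $\mathcal B$,
$$\mathbb E_q[Y^+;\mathcal B]\le C\vartheta_n(\mathbb P_q(\mathcal B)+\kappa_n).\tag{2.9}$$

### 2.4. Bridges

The *bridge* from $x$ to $y$ is the random finite path from $x$ to $y$ that takes the value $\sigma$ with probability $q(\sigma)/\mathcal G(x,y)$. Here $q(\sigma)$ is the product of the probabilities of the steps. A bridge is a killed Markov chain whose transitions depend only on $y$.

The *loop erasure* of $\sigma$ is the sequence $v_s=\sigma_{t_s}$, where $t_0=0$ and $t_{s+1}-1$ is the time of the last visit to $v_s$. Let $m(x,y;x',y')$ be the probability that a bridge from $x'$ to $y'$ avoids the loop erasure of an independent bridge from $x$ to $y$.

**Lemma 2.4** (Fomin [F]). *If the four Green functions are positive, then*
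$$\mathcal G(x,y)\mathcal G(x',y')\big(1-m(x,y;x',y')\big)=\mathcal G(x,y')\mathcal G(x',y)\big(1-m(x,y';x',y)\big).$$

*Proof.* Let $s$ be the least index such that the second path visits $v_s$. Cut the first path at time $t_s$, cut the second at its first visit to $v_s$, and exchange the tails. Both tails avoid $v_0,\dots,v_{s-1}$, so this operation is an involution. It preserves weights. ∎

## 3. Pivots

### 3.1. A clock along a geodesic

Put
$$V(z,t)=\{u:(u|z)\ge t\},\qquad\tau_z(t)=-\ln\lambda(V(z,t)).$$
The function $\tau_z$ is nonnegative and nondecreasing, and $\tau_z(|z|)\le-\ln\lambda(z)$. Given $r\ge\delta$, call a pair $(x,y)$ *$\beta$-light* if
$$\tau_y(|y|-6r)\ge\tau_x(|x|-2r)+\beta.$$

**Lemma 3.1.** *If $(x,y)$ is $\beta$-light and $x,y\in N(z,2r)$, then*
$$\tau_z(|y|-5r)\ge\tau_z(|x|-3r)+\beta,\qquad\tau_z(|x|-3r)\le-\ln\max\{\lambda(x),\lambda(z)\}.$$

*Proof.* By (2.1), $V(z,|y|-5r)\subset V(y,|y|-6r)$ and $V(x,|x|-2r)\subset V(z,|x|-3r)$. The last set contains $x$ and $z$. ∎

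### 3.2. Construction of pivots

Cut a path of length $n$ into $m=\lfloor n/L\rfloor$ blocks and a remainder. Write $x_i=X_{(i-1)L}$, $y_i=X_{iL}$ and $g_i=x_i^{-1}y_i$.

**Proposition 3.2.** *For every $\eta\in(0,1/2]$, there are $\varepsilon>0$ and $r\ge\max(1,2\delta)$ with the following property. Let $L\ge1$ and $\beta>0$. Let $A$ be a finite set of $15r$-rigid elements with $|g|\ge10r$, such that*
$$p^{(L)}(A)\ge1-\varepsilon,\qquad p^{(L)}(A\cap N(u,7r))\le\varepsilon e^{-\beta}\quad\text{for all }u\in G.$$
*Then each path has a set of* pivots *in $\{1,\dots,m\}$ such that:*

(a) *for each pivot $i$, we have $g_i\in A$ and $x_i,y_i\in N(X_n,r)$, and $(x_i,y_i)$ is $\beta$-light;*

(b) *the intervals $T_i=[\,|x_i|-3r,\ |y_i|-5r\,]$ of the pivots have length at least $6r$, are disjoint, and are ordered like their indices;*

(c) *if $q\le2^{1/L}p$ and $J$ is an interval of indices, the $\mathbb P_q$-probability that more than $\eta|J|$ elements of $J$ are not pivots is at most $C2^{-|J|}$, even conditionally on any one step.*

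*Proof.* Let $\varepsilon$ be small in terms of $\eta$. Take $R\ge\max(1,\delta)$ from Lemma 2.2 and put $r=7R$. Start with the list $1,\dots,m$, and consider three kinds of tests:

- the first index $i$ passes if $g_i\in A$ and $(e|y_i)_{x_i}\le R$;
- the last index $i$ passes if $g_i\in A$ and $(x_i|X_n)_{y_i}\le R$;
- two consecutive indices $i<j$ of the list pass if $g_i,g_j\in A$, $(x_i|x_j)_{y_i}\le R$ and $(x_i|y_j)_{x_j}\le R$.

As long as some test fails, remove the one or two indices of the leftmost failing test. The pivots are the surviving indices for which $(x_i,y_i)$ is $\beta$-light.

Let $i<j$ be consecutive survivors. Then $d(x_i,x_j)\ge(y_i|x_j)_{x_i}\ge|g_i|-R$.

Suppose $(e|y_i)_{x_i}\le R+\delta$, as holds for the first survivor. By (2.2), $(e|x_j)_{x_i}\le R+2\delta$. So $(e|x_i)_{x_j}>R+\delta$, and (2.2) gives $(e|y_j)_{x_j}\le R+\delta$. By induction these bounds hold for all survivors. They give $|y_i|\ge|x_i|+8r$ and $|x_j|\ge|y_i|-r$, which proves (b).

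Suppose $(y_j|X_n)_{x_j}\ge|g_j|-2R-2\delta$, as holds for the last survivor. By (2.2), $(x_i|X_n)_{x_j}\le R+\delta$, so $(x_j|X_n)_{x_i}\ge|g_i|-2R-\delta$. By (2.1), $(y_i|X_n)_{x_i}\ge|g_i|-2R-2\delta$. This bound therefore holds for all survivors too. Now (2.2) and (2.3) give $(e|X_n)_{x_i}\le R+2\delta$ and $(e|X_n)_{y_i}\le3R+4\delta$, which proves (a).

We turn to (c). Suppose that at least $\eta|J|/2$ indices of $J$ are removed. Enlarge $J$ to an interval $J'$ by adding the maximal runs of removed indices that meet $J$. At least $\eta|J'|/2$ indices of $J'$ are removed, by at least $\eta|J'|/4$ tests.

Label each index of $J'$ as kept, removed as first, removed as last, or removed as the left or right member of a pair. Removed pairs are nested like parentheses, so the labels determine the failed tests. A test involves only the blocks tested, blocks of the same run removed earlier, and possibly the remainder. Given all steps outside the blocks tested, it fails with probability at most $8\varepsilon$, by Lemma 2.2. Order the tests from the inside out, and discard the one that tests the block of the conditioned step. The total probability is at most
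$$\sum_{k\ge|J|}k\,5^k(8\varepsilon)^{\eta k/4-1}\le C2^{-|J|}.$$

It remains to count the survivors that are not light. Let $g\in A$, $y=xg$ and $(e|y)_x\le r$, and let $u\in V(y,|y|-6r)$. Then $u\in V(x,|x|-2r)$ by (2.1), and $g\in N(x^{-1}u,7r)$ by (2.3). Summing over $u$, we find that, given the blocks before $i$,
$$\mathbb E_q\big[\lambda(V(y_i,|y_i|-6r));\ g_i\in A,\ (e|y_i)_{x_i}\le r\big]\le2\varepsilon e^{-\beta}\lambda(V(x_i,|x_i|-2r)).$$
So, with conditional probability at least $1-2\varepsilon$, either one of these two conditions fails or $(x_i,y_i)$ is light. The probability that $\eta|J|/2$ survivors in $J$ are not light is thus at most $2^{|J|}(2\varepsilon)^{\eta|J|/2-1}\le C2^{-|J|}$. ∎

### 3.3. Locating the walk

By Lemmas 2.2 and 2.3, Proposition 3.2 applies with $\eta=1/2$, $\beta=1$ and some $(r_0,L_0,A_0)$. In this subsection, pivots refer to this choice.

Let $\mathcal C(z,T)$ be the set of $x$ such that $\max\{\lambda(x),\lambda(z)\}\ge e^{-T}$ and, for some $y\in xA_0$, the pair $(x,y)$ is $1$-light and lies in $N(z,2r_0)$. By Lemma 3.1, $\min(\tau_z,T+1)$ increases by at least $1$ on each of the intervals $[|x|-3r_0,|y|-5r_0]$. By Lemma 2.1, these intervals have bounded overlap. Hence
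$$\#\mathcal C(z,T)\le C(T+1).\tag{3.1}$$

**Lemma 3.3.** *Given $\varepsilon$ and $r$, there are $C$ and, for all large $n$, finite sets $A_n$ such that $p^{(n)}(A_n)\ge1-\varepsilon$ and $\#(A_n\cap N(u,r))\le Cn$ for all $u$.*

*Proof.* Fix $k$ large. With probability at least $1-\varepsilon/2$, at least half of the last $k$ blocks are pivots. The first of these, $i$, satisfies $|y_i|\le|X_n|-r$, by Proposition 3.2(b). There is a finite set $B$, independent of $n$, such that with probability at least $1-\varepsilon$ we also have $x_i^{-1}X_n\in B$ and $S_n\le C_0n$. Let $A_n$ be the set of endpoints of such paths.

If such an endpoint lies in $N(u,r)$, then $(u|X_n)\ge|y_i|$, so $x_i,y_i\in N(u,2r_0)$ by (2.1). Thus $A_n\cap N(u,r)\subset\mathcal C(u,C_0n+2)B$, and (3.1) applies. ∎

For nondegenerate walks, the following corollary is the main theorem of [CFFT].

**Corollary 3.4.** *For every set $E\subset G$ with $E\Gamma\subset E$, the event $\{X_n\in E\text{ for all large }n\}$ is, modulo $\mathbb P$-null sets, determined by $X_\infty$.*

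*Proof.* This event is invariant under shifting the path. By Kaimanovich's criterion [K, Theorems 4.5 and 4.6], when $H(p)<\infty$ all such events are determined by $X_\infty$ provided that $H(X_n\mid X_\infty)=o(n)$.

By Lemma 2.2, there is $R$ such that $(X_n|X_\infty)\ge|X_n|-R$ with probability at least $1-\varepsilon$. Take $A_n$ from Lemma 3.3 with $r=R+C\delta+1$. For $\xi$ in the closure of the orbit, the set $Q_n(\xi)=\{g\in A_n:(g|\xi)\ge|g|-R\}$ has at most $Cn$ elements. Therefore
$$H(X_n\mid X_\infty)\le\ln(Cn)+\mathbb E[S_n;\,X_n\notin Q_n(X_\infty)].$$
The last event has probability at most $2\varepsilon$, and $S_n/n$ is uniformly integrable. Let $n\to\infty$, then $\varepsilon\to0$. ∎

For a path of length $k$ and $0\le t\le k$, define the *defect* and its average by
$$D(t)=\ln\frac{\mathcal G(e)\,\mathcal G(X_k)}{\mathcal G(X_t)\,\mathcal G(X_t,X_k)},\qquad\bar D_k=\frac1k\sum_{t=0}^kD(t).$$
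The Markov property gives $D(t)\ge0$, and clearly $D(t)\le C+S_k$.

**Proposition 3.5.** *For every event $\mathcal B$, possibly involving additional randomness,*
$$\mathbb E_q[\bar D_k;\mathcal B]\le C\vartheta_k(\mathbb P_q(\mathcal B)+\kappa_k).$$

*Proof.* In case (ii), use $D(t)\le C+S_k$ and (2.6). Consider case (i).

Let $\Pi(x|z)=\mathbb P_q(X_t=x\mid X_k=z)$. Let $K(x|z)$ be the average of $\lambda(x_0^{-1}x)$ over $x_0\in\mathcal C(z,-\ln\lambda(z))\cup\{e\}$. Evaluating both at $(X_t|X_k)$, we have
$$D(t)\le C+Y_k+\ln(K/\Pi)-\ln K,\qquad\mathbb E_q[K/\Pi]\le1.$$

Let $w$ be a large multiple of $\ln(k+1)$. Let $\mathcal N_t$ be the event that $t>w$ and that no pivot block lies in $[t-w,t]$. By Proposition 3.2(c), its probability given any one step is at most $Ck^{-\alpha-1}$. Hence $\mathbb E_q[C+S_k;\mathcal N_t]\le Ck^{-\alpha}$. Outside $\mathcal N_t$, (3.1) gives
$$-\ln K\le C+\ln(1+S_k)+S_t-S_{\max(t-w,0)}.$$
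The variables $Y_k$, $\ln(K/\Pi)$ and $\ln(1+S_k)$ have tails as in (2.8), so (2.9) applies to them. The average over $t$ of the last difference is at most $wS_k/k$, to which (2.6) applies. ∎

## 4. Two bridges meet

The first lemma shows that a walk heading in the same direction as a nearby walk can usually be reached from it.

**Lemma 4.1.** *Let $a\in\Gamma^{-1}\Gamma$ and $\varepsilon>0$. There is a set $U_a\subset G$ such that, for all large $l$ and all $u\in G$,*
$$\mathbb P(aX_lu\notin U_a)\le\varepsilon,\qquad\mathbb P(X_lu\in U_a,\ X_l\notin a\Gamma)\le\varepsilon.$$

*Proof.* Write $a=b^{-1}b'$ with $b,b'\in\Gamma$. By Corollary 3.4, there is a Borel set $Z\subset\partial\mathcal H$ such that, almost surely, $X_\infty\in Z$ if and only if $X_n\in b'\Gamma$ eventually. Condition the walk on being at $b'$, or at $b$, at a given time. We find that, almost surely, $aX_\infty\in b^{-1}Z$, and $X_\infty\in b^{-1}Z$ implies $X_n\in a\Gamma$ eventually.

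Choose a closed set $Z_0\subset b^{-1}Z$ with $\mathbb P(aX_\infty\notin Z_0)\le\varepsilon/2$. Put $\rho(\xi)=\sup_{\xi'\in Z_0}(\xi|\xi')$, which is finite for $\xi\notin Z_0$. Choose $M$ with $\mathbb P(X_\infty\notin Z_0,\ \rho(X_\infty)\ge M/2)\le\varepsilon/2$ and $M\ge 100\delta$. Set $U_a=\{g:\rho(g)>M\}$.

By Lemma 2.2, $(X_lu|X_l)=|X_l|-(X_l^{-1}|u)$ tends to infinity in probability, uniformly in $u$. Hence so does $(X_lu|X_\infty)$. Outside an event whose probability tends to $0$, therefore, $aX_\infty\in Z_0$ implies $aX_lu\in U_a$, and $X_lu\in U_a$ implies $\rho(X_\infty)\ge M/2$. Both bounds follow. ∎

A *loop* of a path $X$ is a time interval $[t,t']$ with $X_t=X_{t'}$.

**Proposition 4.2.** *There are an integer $l$, a finite set $\Gamma_0\subset\Gamma$, and sets $\mathcal T_k$ of paths of length $k$ from $e$, with $\mathbb P_q(\mathcal T_k)\ge1-C\kappa_k$, such that the following holds. Let $X\in\mathcal T_k$ and $X'\in\mathcal T_{k'}$ have the same endpoint $z$. Then:*

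(a) *$S_k\le C_0k$, $\lambda(z)\le e^{-hk/2}$ and $|k-k'|\le k/100$.*

(b) *Every interval $W\subset[0,k]$ of length at least $k/20$ contains sequences $(i_s)$ and $(j_s)$, $1\le s\le2K$ with $K\ge ck$, that increase by at least $2l$ at each step and satisfy*
$$X_{i_s+l}\in X'_{j_s}\Gamma_0,\qquad X'_{j_s+l}\in X_{i_s}\Gamma_0.$$
*Moreover, no loop of $X$ contains $[i_s+l,\,i_s+2l]$.*

*Proof.* We may take $\mathcal T_k$ empty for small $k$. Let $\eta$ be a small absolute constant. In this proof the constants in $O(\cdot)$ are absolute.

Take $\varepsilon,r$ from Proposition 3.2, and let $L$ be large. Let $A$ be the set $A_L$ of Lemma 3.3 for $(\varepsilon/2,7r)$, from which we delete the elements that are not $15r$-rigid, or have $|g|<10r$, or have $p^{(L)}(g)>e^{-(1-\eta/2)hL}$. By Lemma 2.3 and the Shannon theorem $-\frac1n\ln p^{(n)}(X_n)\to h$ of [KV], we still have $p^{(L)}(A)\ge1-\varepsilon$. For $L$ large, Proposition 3.2 thus applies with
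$$\beta=(1-\eta)hL.$$
We first require of paths in $\mathcal T_k$ that $S_k\le C_0k$, that $-\ln\lambda(X_k)\le(1+\eta)hk$, and that all but $\eta m$ of the $m$ blocks be pivots. These conditions fail with probability at most $C\kappa_k$.

*Step 1: the paths are synchronized.* By Lemma 3.1, $\tau_z$ increases by at least $\beta$ on each $T_i$, while $\tau_z(|z|)\le(1+\eta)hk$. Counting the pivots before and after $i$, we get
$$\tau_z=hLi+O(\eta hk)\ \text{ on }T_i,\qquad\tau_z(|z|)=hk(1+O(\eta)).\tag{4.1}$$
The same holds for $X'$, whose data we denote with primes. This proves (a).

*Step 2: the paths come close.* Call *gaps* the components of the complement of $\bigcup T'_j$ in $(-\infty,|z|]$. A gap is *short* if it separates $T'_j$ and $T'_{j+1}$ for two adjacent pivots, and *long* otherwise.

By (4.1), the total increase of $\tau_z$ over the gaps is $O(\eta hk)$. So only $O(\eta m)$ intervals $T_i$ are contained in a gap. There are $O(\eta m)$ long gaps, so only $O(\eta m)$ intervals $T_i$ contain an endpoint of one.

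Every other $T_i$ lies in the convex hull of $T'_j,\dots,T'_{j^*}$ for some run of adjacent pivots $j,\dots,j^*$, which we take minimal. Since $A$ is finite, $j^*-j$ is bounded. Hence $z'=(x'_j)^{-1}y'_{j^*}$ belongs to a fixed finite set. We have $|x'_j|\le|x_i|\le|y_i|\le|y'_{j^*}|$, and these four points lie in $N(z,r)$. By (2.4), $(x'_j)^{-1}x_i$ and $(x'_j)^{-1}y_i$ lie in $N(z',3r)$. By Lemma 2.1, $x_i^{-1}x'_j$ belongs to a fixed finite symmetric set $B\subset\Gamma^{-1}\Gamma$.

The map $i\mapsto j$ is nondecreasing and boundedly finite-to-one, and $j=i+O(\eta m)$ by (4.1). Apply this to the blocks in the middle half of $W$, and return from block indices to times. We obtain at least $c_1k$ pairs of times $(i,j)\in W^2$, strictly increasing in both coordinates, with $X_i^{-1}X'_j\in B$. Here $c_1>0$ depends only on $(r,L,A)$.

*Step 3: the paths can switch.* Put $\theta=c_1/10$. Call a time $i\le k-l$ *bad* for $X$ if, for some $a\in B$, either
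$$aX_i^{-1}X_k\notin U_a,\qquad\text{or}\qquad X_i^{-1}X_k\in U_a\ \text{ and }\ X_i^{-1}X_{i+l}\notin a\Gamma_0.$$
By Lemma 4.1, we can choose the sets $U_a$, then any large $l$, then $\Gamma_0$ and $\mathcal O$, so that $i$ is bad with probability at most $\theta/2$ given the steps after time $i+l$. Apply Azuma's inequality in each residue class modulo $l$. Outside an event of probability $Ce^{-ck}$, at most $\theta k$ times are bad. We add this condition to the definition of $\mathcal T_k$.

Suppose $X_i^{-1}X'_j=a\in B$, that $i$ is not bad for $X$, and that $j$ is not bad for $X'$. Then $X_i^{-1}z=a(X'_j)^{-1}z\in U_a$, so $X_{i+l}\in X_ia\Gamma_0=X'_j\Gamma_0$. Using $a^{-1}$ in the same way, $X'_{j+l}\in X_i\Gamma_0$.

*Step 4: long loops are rare.* Suppose that more than $\theta k$ intervals $[i+l,i+2l]$ are contained in loops. Then there is a family of at most $k/l$ disjoint loops with total length at least $\theta k/3$. By (2.5), this has probability at most
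$$\Big(\sum_{j\le k/l}\binom{k+1}{j}\Big)^2C^{k/l}\zeta^{\theta k/3},$$
which is exponentially small if $l$ is large. We exclude these paths from $\mathcal T_k$.

At least half of the pairs from Step 2 survive Steps 3 and 4. Keeping one in every $2l$ proves (b). ∎

Now fix $j\in\{1,2,3\}$. Let $b$ be uniform on the integers of $[jn,(j+1)n)$, and let $X$ be an independent $q$-walk, stopped at time $k=b+2n$. Put
$$P_0=e,\quad P_1=X_n,\quad P_2=X_{n+b},\quad P_3=X_k,$$
$$m_1=m(P_0,P_2;P_1,P_3),\qquad m_2=m(P_0,P_3;P_1,P_2).$$

**Proposition 4.3.** $\mathbb E_q[m_1+m_2]\le C\kappa_n$.

*Proof.* Given $X$, let $\sigma$ and $\sigma'$ be the two bridges that define $m_1$, or those that define $m_2$. The bridge $\sigma$ starts at $P_0$. Complete them with the first or last $n$ steps of $X$, where needed, into paths $\hat\sigma,\hat\sigma'$ from $e$ to $P_3$.

For a given path $w$, we have
$$\mathbb P_q(\hat\sigma=w)=\frac1n\sum_bq(w)\frac{q^{(n_b)}(g)}{\mathcal G(g)}\le\frac{q(w)}n.\tag{4.2}$$
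Here $g$ is the increment of $w$ along the bridge part, and $n_b$ is the length of the piece of $X$ that was replaced. The same bound holds for $\hat\sigma'$.

Suppose $X\in\mathcal T_k$. By (2.5), the bridges have length at most $Cn$, except with conditional probability $Ce^{-n}$. A path to $P_3$ has $S\ge hn$, since $\lambda(P_3)\le e^{-hk/2}$ and $n$ may be assumed large. By (4.2) and (2.6), a completed path has length less than $cn$ with probability at most $C\kappa_n$. Summing (4.2) over the remaining lengths, we see that $X$, $\hat\sigma$ and $\hat\sigma'$ all belong to $\bigcup_k\mathcal T_k$, outside an event of probability $C\kappa_n$. Their lengths then differ from $k$ by at most $k/100$. In particular, the times in $[n,1.9n]$ belong to both bridge parts.

Apply Proposition 4.2(b) to $\hat\sigma,\hat\sigma'$ with $W=[5n/4,7n/4]$. By the condition on loops, the loop erasure $\Lambda$ of $\sigma$ contains one of the points $\hat\sigma_{i_s+l},\dots,\hat\sigma_{i_s+2l}$, for each $s$.

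Write each element of $\Gamma_0$ as a word in $F$, and let $M$ be $l$ plus the greatest length of these words. Let $\varphi(x)$ be the probability that a bridge from $x$ to the endpoint of $\sigma'$ visits $\Lambda$ within $M$ steps. This function depends only on $X$ and $\sigma$.

Consider the following zigzag path. It follows $\sigma'$ up to $\hat\sigma'_{j_1}$, crosses to $\hat\sigma_{i_1+l}$ by a word of $\Gamma_0$, and follows $\sigma$ up to $\hat\sigma_{i_2}$. It crosses back to $\hat\sigma'_{j_2+l}$, follows $\sigma'$ up to $\hat\sigma'_{j_3}$, and so on. It has the same endpoints as $\sigma'$. Its probability as a bridge is at least
$$c^{K}q(\sigma)q(\sigma')/\mathcal G(e)\ge e^{-Cn}.$$
By the Markov property, this probability is at most $\prod_{s\text{ odd}}\varphi(\hat\sigma'_{j_s})$. Since $K\ge cn$, at least $K/2$ of these factors exceed a constant $c_2>0$.

So $\sigma'$ spends at least $cn$ units of time in $\{\varphi\ge c_2\}$. Given $X$ and $\sigma$, the probability that it does so without visiting $\Lambda$ is at most $C(1-c_2)^{cn/(M+1)}$, by the strong Markov property. ∎

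## 5. Proof of Theorem 1.1

The hypotheses do not change when $p$ is replaced by $p_f$, so it suffices to work near $f=0$. For $q=p_f$, put
$$E_m=\mathbb E_q[-\ln\mathcal G(X_m)],\qquad e_n(j)=\frac1n\sum_{jn\le m<(j+1)n}E_m,\qquad\tilde\Phi_n=\frac{e_n(2)-e_n(1)}n.$$
By (2.8), $E_m=H(q^{(m)})+O(\ln(m+1))$, so $\tilde\Phi_n\to h_q$. Define $\Phi_n(f)$ like $\tilde\Phi_n$, with $\mathcal G$ replaced by $\mathcal G_N$, where $N=C_1n$ and $C_1$ is a large integer. From now on, $n$ is a power of $2$.

**Claim 1.** $|\Phi_n(f)-h_{p_f}|\le C\vartheta_n\kappa_n/n$.

In the setting of Proposition 4.3, put
$$\Xi=\ln\frac{\mathcal G(P_0,P_3)\,\mathcal G(P_1,P_2)}{\mathcal G(P_0,P_2)\,\mathcal G(P_1,P_3)}.$$
Then $\mathbb E_q\Xi=-\big(e_n(j+2)-2e_n(j+1)+e_n(j)\big)$. By Lemma 2.4, $e^\Xi=(1-m_1)/(1-m_2)$. So $|\Xi|\le2(m_1+m_2)$ outside the event $\mathcal B=\{m_1+m_2>1/2\}$, which has probability at most $C\kappa_n$.

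For $n\le t\le2n$, let $D_{ab}(t)$ be the defect at $X_t$ of the part of $X$ between $P_a$ and $P_b$. Then
$$\Xi=D_{03}(t)+D_{12}(t)-D_{02}(t)-D_{13}(t).$$
Averaging over $t$ and applying Proposition 3.5, we get $\mathbb E_q[|\Xi|;\mathcal B]\le C\vartheta_n\kappa_n$. So the second differences of $e_n$ for $j=1,2,3$ are at most $C\vartheta_n\kappa_n$ in absolute value.

Since $e_{2n}(j)=\frac12(e_n(2j)+e_n(2j+1))$, the quantity $n(\tilde\Phi_{2n}-\tilde\Phi_n)$ is a fixed linear combination of these second differences. Summing over powers of $2$ gives the claim for $\tilde\Phi_n$.

Finally, let $m\le3n$. We have $0\le\ln(\mathcal G/\mathcal G_N)(X_m)\le Y_m$. If $S_m\le C_0m$ and $C_1$ is large, (2.5) bounds this logarithm by $Ce^{-n}$. By (2.6) and (2.9), $|\Phi_n-\tilde\Phi_n|\le C\vartheta_n\kappa_n/n$. This proves Claim 1.

**Claim 2.** *Around each point of $\mathcal O$, the function $\Phi_n$ extends holomorphically to the complex ball of radius $c/n$ in $\ell^\infty(F)$, and is bounded there by $C$. At real points, $\|D^j\Phi_n\|\le C_jn^{j/2}$ for every $j$.*

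Let $\|\varphi\|_\infty\le1$. When $f$ is replaced by $f+t\varphi$, the weight of a path of length $k$ is multiplied by
$$\Lambda_k(t)=\exp\Big(t\sum_{i\le k}\varphi(\omega_i)-k\psi(t)\Big),\qquad\psi(t)=\ln\sum_xq(x)e^{t\varphi(x)}.$$
So $\mathcal G_N(x)$ is multiplied by $R_x(t)$, the average of $\Lambda_k(t)$ over the paths to $x$ with $k\le N$. The truncated $E_m$ becomes
$$-\mathbb E_q\big[\Lambda_m(t)\big(\ln\mathcal G_N(X_m)+\ln R_{X_m}(t)\big)\big].\tag{5.1}$$
For complex $|t|\le c/N$, all the $\Lambda_k$ and $R_x$ are within $1/2$ of $1$. Also $|\ln\mathcal G_N(X_m)|\le C+S_m$. This gives the first assertion.

The derivative $\Lambda_k^{(j)}(0)$ is a polynomial in the centered sum $\sum(\varphi(\omega_i)-\psi'(0))$ and in the numbers $k\psi^{(i)}(0)$, $i\ge2$. By Hoeffding's inequality, its $L^s$ norm is at most $C_{j,s}k^{j/2}$, even conditionally on one step. Hence $\mathbb E_q[|\Lambda_m^{(j)}(0)|(C+S_m)]\le C_jN^{1+j/2}$. Since $q^{(m)}\le\mathcal G_N$, Jensen's inequality gives
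$$\mathbb E_q\big|R^{(j)}_{X_m}(0)\big|^s\le\sum_{k\le N}\mathbb E_q\big|\Lambda_k^{(j)}(0)\big|^s\le C_{j,s}N^{1+js/2}.$$
The $j$-th derivative of $\Lambda_m\ln R_{X_m}$ at $0$ is a sum of products of at most $j+1$ such derivatives, of total order $j$. By Hölder's inequality with $s=j+1$, the $j$-th derivative of (5.1) is at most $C_jN^{1+j/2}$. Divide by $n$ and polarize; polarization costs a factor at most $e^j$. This proves Claim 2.

Put $u_n=\Phi_{2n}-\Phi_n$, so that $h_{p_f}=\Phi_1+\sum_nu_n$.

*Case* (i). We have $|u_n|\le Cn^{-\alpha}\ln(n+1)$ and $\|D^ju_n\|\le C_jn^{j/2}$. On a fixed interval, the Landau–Kolmogorov inequality reads
$$\|u^{(i)}\|_\infty\le C\big(\|u\|_\infty+\|u\|_\infty^{1-i/j}\|u^{(j)}\|_\infty^{i/j}\big).$$
Apply it on segments, with $j$ large. On a smaller ball, we get $\|D^iu_n\|\le C_{i,\varepsilon}n^{i/2-\alpha+\varepsilon}$ for all $i$ and all $\varepsilon>0$. Interpolating between consecutive integers gives $\|u_n\|_{C^\gamma}\le C_{\gamma,\varepsilon}n^{\gamma/2-\alpha+\varepsilon}$. The series over powers of $2$ converges in $C^\gamma$ when $\gamma<2\alpha$.

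*Case* (ii). For real $\varphi$, the function $t\mapsto u_n(f+t\varphi)$ is bounded by $C$ on the disc $|t|<c/n$, and by $Ce^{-cn}$ on its real diameter. By the two constants theorem, it is bounded by $Ce^{-c'n}$ on the disc of half the radius. Cauchy's inequalities give
$$\|D^ku_n\|\le C\,k!\,(Cn)^ke^{-c'n}\le C^{k+1}(k!)^2e^{-c'n/2}.$$
Summing over $n$ completes the proof. ∎

## 6. Proof of Theorem 1.2

In this section, $\|x\|$ is the word length. We begin with the simpler example.

### 6.1. Proof of (ii)

Give $uv$, $vu$ and $u$ the probabilities $e^t/3$, $e^{-t}/3$ and $r_t=1-\frac23\cosh t$. In a product of steps, a new step always begins between two equal letters. The only maximal alternating subwords that split into steps in more than one way are the words $u(vu)^{n-1}$. They have $n$ splittings, with weights $r_tw_{n,j}$, where
$$w_{n,j}=3^{1-n}e^{(2j-n+1)t}\quad(0\le j<n),\qquad W_n=\sum_jw_{n,j}=3^{1-n}\frac{\sinh nt}{\sinh t}.$$
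Such a subword occurs with frequency $r_t(1-e^t/3)(1-e^{-t}/3)W_n$ per step. Given the product, the splittings of different subwords are independent. Therefore
$$h_{p_t}=H(p_t)-r_t\Big(1-\frac{e^t}3\Big)\Big(1-\frac{e^{-t}}3\Big)\sum_{n\ge1}\Big(W_n\ln W_n-\sum_jw_{n,j}\ln w_{n,j}\Big).$$
It follows that
$$\Psi(t)=\sum_{n\ge1}3^{-n}\chi(nt),\qquad\chi(y)=\sinh y\,\ln\frac{\sinh y}y,$$
has the form $\varphi_1(t)+\varphi_2(t)h_{p_t}$ with $\varphi_1,\varphi_2$ analytic near $0$.

The Taylor series $\sum\chi_ky^k$ has radius of convergence $\pi$, so $|\chi_k|\ge4^{-k}$ for infinitely many $k$. For these $k$,
$$|\Psi^{(k)}(0)|=k!\,|\chi_k|\sum_n3^{-n}n^k\ge k!\,12^{-k}k^k\ge12^{-k}(k!)^2.$$
For $\sigma\ge1$, bounds $C^{k+1}(k!)^\sigma$ are preserved by sums, products and composition with analytic maps. This proves (ii). ∎

### 6.2. Proof of (i)

We add, one scale at a time, long jumps that imitate an unlikely sequence of short steps.

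We work in the free monoid on letters $a,b$ and $c_k$, $k\ge k_0$, realized in $G$ by distinct words $v^ju$. We construct probabilities $p^k_t$, $|t|\le1/2$, with these properties:

- $a$ and $b$ have masses $(1+t)/3$ and $(1-t)/3$, and the other masses do not depend on $t$;
- $p^k_t$ has an exponential moment, and involves no $c_j$ with $j>k$;
- $c_k$ occurs in the support only as a first letter.

We start with mass $1/3$ at $c_{k_0}$.

Let $\rho$ be the mass of the words that begin with $c_k$. The letters $c_k$ cut the infinite product of the steps into i.i.d. *blocks*. Let $\beta_t$ be their law. By the law of large numbers, the entropy of $p^k_t$ is $h_k(t)=\rho H(\beta_t)$. The $j$-th derivative of $\ln\beta_t(x)$ is $O(\|x\|^j)$, so all sums below can be differentiated termwise. Let $I$ be the Fisher information of $\beta_t$ at $0$, and put $\mathcal I_k=\rho I$. We have $\mathcal I_{k_0}=2/3$.

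*The inductive step.* The parameters are $s\ge3$, $M\ge10$, a large integer $l$, and $\theta\le1/l$. For a sequence $\mathbf x$ of $l$ blocks, let $S$ and $S'$ be the first two derivatives of $\ln\beta_t^{\otimes l}(\mathbf x)$ at $0$. Put
$$E=\{s\le S/\sqrt{Il}\le s+1\},\qquad\epsilon=\beta_0^{\otimes l}(E),\qquad\pi=M\epsilon.$$
We will have $\pi\le1/2$. As $l\to\infty$, $\epsilon$ tends to the Gaussian measure $\epsilon(s)$ of $[s,s+1]$, and $S'/l\to-I$ in $L^1$.

To define $p^{k+1}_t$, modify each step $c_kw$ as follows. With probability $1-\theta$, keep it. With probability $\theta(1-\pi)$, replace it by $c_{k+1}w$. With probability $\theta\pi$, replace it by
$$c_{k+1}x_1c_kx_2\cdots c_kx_lc_kw,$$
where $\mathbf x$ has law $\beta_0^{\otimes l}$ conditioned on $E$.

A new block consists of a geometric number of old blocks with law $\beta_t$, with mean $1/\theta$. With probability $\pi$, these are preceded by $\mathbf x$; let $B$ be the indicator of this event. Writing $U(t)=H(B\mid\text{new block})$, we get
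$$h_{k+1}(t)=h_k(t)+\text{const}-\rho\theta\,U(t).\tag{6.1}$$

The value of $B$ is in doubt only if the new block contains more than $l$ old ones and the first $l$ lie in $E$. The remaining old blocks have the same law for both values of $B$. Put $\kappa=(1-\pi)(1-\theta)^l\in[1/8,1]$. Then
$$U(t)=\sum_{\mathbf x\in E}\phi\big(\kappa\beta_t^{\otimes l}(\mathbf x),\,M\beta_0^{\otimes l}(\mathbf x)\big),\qquad\phi(y,z)=(y+z)\ln(y+z)-y\ln y-z\ln z.$$
With $M'=M/\kappa$, it follows that, for large $l$,
$$U''(0)=\kappa\sum_{\mathbf x\in E}\beta_0^{\otimes l}(\mathbf x)\Big[(S^2+S')\ln(1+M')-S^2\frac{M'}{1+M'}\Big]\ge c\,\epsilon s^2Il\ln M,\tag{6.2}$$
where $c$ is an absolute constant.

The pair formed by the new block and $B$ has Fisher information $I/\theta$. Hiding $B$ subtracts the expected conditional variance of the score, which is at most $\epsilon(s+1)^2Il$. Thus
$$\mathcal I_{k+1}\ge\mathcal I_k\big(1-\theta l\epsilon(s+1)^2\big).\tag{6.3}$$
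Let $L_k$ be the first moment of $p^k_0$. By the law of large numbers, the new long jumps contribute
$$(1+o(1))\,\rho\theta\pi\,(lL_k/\rho)^\alpha\tag{6.4}$$
to the moment of order $\alpha$, as $l\to\infty$. The other changes contribute $o(1)$.

*The case $\alpha>1$.* Take $M=10$ and $\theta\pi=\eta l^{-\alpha}$, where $\eta$ is so small that (6.4) is less than $2^{-k}$. For large $s$, we have $0\le U\le H(B)\le C\pi s^2$, while $U''(0)\ge c\pi s^2Il$. On $J_k=[-1/k,1/k]$, the interpolation inequality $|U''(0)|\le C_k\|U\|_\infty^{1-1/\alpha}\|U\|_{C^{2\alpha}}^{1/\alpha}$ gives
$$\rho\theta\,\|U\|_{C^{2\alpha}(J_k)}\ge c_k'\,\rho\eta I^\alpha s^2,$$
where $c'_k>0$ does not depend on $s$ or $l$. Choose $s$ and then $l$ large. By (6.1), the $C^{2\alpha}(J_k)$ norm of $h_{k+1}$ modulo constants then exceeds $k$.

*The case $\alpha=1$.* Take $k_0$ large, $\theta=1/l$ and $M=\ln k$, and define $s$ by
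$$\epsilon(s)s^2=\frac1{k\ln k\,(\ln\ln k)^2}.$$
Then $s^2\sim2\ln k$, so the numbers $\pi$ are summable over $k$. By (6.4), the increments of the first moments are summable. By (6.3), $\inf_k\mathcal I_k>0$. By (6.1) and (6.2),
$$h_{k+1}''(0)\le h_k''(0)-\frac c{k\ln k\,\ln\ln k}.$$
So $h_k''(0)\to-\infty$, and again the $C^{2\alpha}(J_k)$ norms tend to infinity.

*Passage to the limit.* In both cases, $p^k_t$ converges to some $p_t$ in $\ell^1$ with weight $(1+\|x\|)^\alpha$. In a free monoid, $X_{2n}$ and $\|X_n\|$ determine $X_n$. Hence $2H(X_n)-H(X_{2n})\le\ln(1+Cn)+1$, uniformly in $k$ and $t$, and it follows that $h_k(t)\to h_{p_t}$.

By (6.1), each stage changes the entropy by at most $1/l$ in the uniform norm, modulo constants. The $C^{2\alpha}$ norm is lower semicontinuous under uniform convergence. If the successive values of $l$ grow fast enough, the $C^{2\alpha}(J_k)$ norms of $t\mapsto h_{p_t}$ therefore tend to infinity. This proves (i) with $p=p_0$. ∎

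## 7. Proof of Theorem 1.3

### 7.1. Free products

Let $A$ be a finitely generated group. Let $\mu$ be a measure on $A$ with mass $|\mu|<1$ and finite first moment, whose support generates $A$ as a semigroup. Put
$$\mathcal G_\mu=\sum_n\mu^{(n)},\qquad g=\mathcal G_\mu(e),\qquad u=\mathcal G_\mu/g,\qquad\nu=(1-|\mu|)\mathcal G_\mu.$$
On $\mathbb Z$, there is a unique symmetric nearest neighbor measure $\mu'$, of mass less than $1$, whose corresponding data satisfy $\nu(e)+\nu'(e)=1$. It depends analytically on $\nu(e)$. Then
$$p=\frac{g\mu+g'\mu'}{g+g'-1}$$
is a nondegenerate probability on $A*\mathbb Z$. The following computation is a form of Gilch's formula [Gi].

Extend $u$ and $u'$ multiplicatively over the syllables of reduced words, and call the result $u$. Then $u*g(\delta_e-\mu)$ is the restriction of $u$ to the words that do not end in $A$, and similarly for $\mathbb Z$. Adding, we get $(g+g'-1)\,u*(\delta_e-p)=\delta_e$. As $u$ vanishes at infinity, it is proportional to the Green function of $p$.

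The walk converges to an infinite reduced word. Let $x\in A$ be its initial syllable, with $x=e$ if the word begins in $\mathbb Z$. By the Markov property, the law of $x$ is proportional to $u$, so it equals $\nu$. In the difference $E_{n+1}-E_n$ of Section 5, the steps in $A$ thus contribute in the limit
$$\frac g{g+g'-1}\sum_{\omega,x\in A}\mu(\omega)\nu(x)\ln\frac{\nu(x)}{\nu(\omega x)}.$$
Since $\mu*\nu=\nu-(1-|\mu|)\delta_e$, we obtain
$$h_p=\frac{\nu(e)\big[H(\nu)+\ln\nu(e)\big]+\nu'(e)\big[H(\nu')+\ln\nu'(e)\big]}{g+g'-1}.$$

Now let $\mu_t=e^{t\varphi}\mu$, with $\varphi$ bounded. The corresponding $p_t$ have the form $(p_0)_{f(t)}$, with $f(t)$ analytic in $\ell^\infty$. So it suffices to find such a family for which
$$\Theta(t)=\sum_{x\in A}\mathcal G_{\mu_t}(x)\ln\mathcal G_{\mu_t}(x)$$
is not analytic at $0$.

We use Baire's theorem. Suppose that $\Theta$ depends on a parameter in a compact metric space, continuously for each real $t$, and is analytic at $0$ for every parameter. The parameters for which $\Theta$ extends to the disc $|t|<1/j$ with bound $j$ form a closed set, by Montel's theorem. One of these sets has an interior point. We will contradict this by means of the following lemma.

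**Lemma 7.1.** *There is no sequence of holomorphic functions $\Delta_l$ on a fixed disc $|t|<r$, with $l\to\infty$, such that $\Delta_l(0)\ne0$, $|\Delta_l|\le e^{Cl}|\Delta_l(0)|$, and*
$$\limsup_l\frac1l\ln\Big|\frac{\Delta_l(t)}{\Delta_l(0)}\Big|\le-c|t|\qquad\text{for all real }t.$$

*Proof.* Put $t=r\sin w/(2\cosh Y)$ on the rectangle $|\mathrm{Re}\,w|\le\pi/2$, $|\mathrm{Im}\,w|\le Y$. Seen from $0$, the horizontal sides have harmonic measure at most $Ce^{-Y}$. For $0\le j\le Y-2$, the part of the vertical sides where $j\le|\mathrm{Im}\,w|\le j+1$ has harmonic measure at least $ce^{-j}$. On that part, $t$ is real and $|t|\ge ce^{j-Y}$. Subharmonicity and Fatou's lemma give $0\le Ce^{-Y}-c(Y-2)e^{-Y}$, which fails for large $Y$. ∎

### 7.2. Proof of (a)

Take $A=\mathbb Z$ and $\mu_t=e^t\mu$, and fix $\beta>0$. The parameter is $\mu$, which ranges over the compact set defined by
$$\mu(\pm1)=\frac{e^{-\beta}}{100},\qquad0\le\mu(n)\le\frac{e^{-\beta n}}{100n^2}\ \ (n\ge2),\qquad\mu(n)=0\ \text{ otherwise}.$$
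Each resulting $p$ has an exponential moment of order $\beta$.

A nonempty open subset contains a finitely supported $\mu$. For large $l$, it also contains all admissible measures $\mu+s\delta_l$. Put $m=\mathcal G_\mu(l)$. Since $\mu$ has finite support, exponential tilting gives $e^{-Cl}\le m\le2e^{-\beta'l}$ for some $\beta'>\beta$. So the values $s\in[m,3m]$ are admissible.

Let $\mathcal G$ be the Green function of $e^t(\mu+s\delta_l)$. Then $\partial_s\mathcal G=e^t\delta_l*\mathcal G*\mathcal G$ and $|\ln\mathcal G(n)|\le C(1+|n|)$. Hence
$$\partial_s^2\Theta=e^{2t}\sum_n\frac{(\mathcal G*\mathcal G)(n)^2}{\mathcal G(n+l)}+O(l).$$
The sum is comparable to $1/\mathcal G(l)$. For the lower bound, keep the term $n=0$. For the upper bound, use $\mathcal G(n+l)\ge\mathcal G(n)\mathcal G(l)/\mathcal G(0)$, and note that $\sum(\mathcal G*\mathcal G)^2/\mathcal G\le C$ by the Cauchy–Schwarz inequality.

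At $t=0$, we have $\mathcal G(l)\le m+Cs\le Cm$. For all $t$, we have $\mathcal G(l)\ge e^ts$. For $t\ge0$, we also have $\mathcal G(l)\ge e^{ctl}m$, because a $\mu$-path from $0$ to $l$ has at least $cl$ steps.

Let $\Delta_l(t)$ be the second difference of $\Theta$ over $s=m,2m,3m$. Then $\Delta_l(0)\ge m/C$ and
$$|\Delta_l(t)|\le Cme^{-cl\max(t,0)}+Clm^2.$$
On a small disc, the functions $e^{clt/2}\Delta_l(t)$ contradict Lemma 7.1. ∎

### 7.3. Proof of (b)

Let $N_k=1000^k$. Let $U_k=a^{N_k+1}b\,a^{N_k+2}b\cdots a^{2N_k}b$, and let $V_k$ be the same word in letters $c,d$. For a set $J$ of positive integers, put
$$A_J=\langle a,b,c,d\mid U_k=V_k,\ k\in J\rangle.$$
Pieces of $U_kV_k^{-1}$ have length at most $5N_k$, and $U_k$ has length at least $\frac32N_k^2$. So the presentation satisfies the small cancellation condition $C'(1/100)$, and so does $\langle c,d\mid V_k,\ k\in J\rangle$.

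We use Greendlinger's lemma [LS, Theorem V.4.4]. It says that a nonempty reduced word representing $e$ contains a cyclic conjugate of a relator or of its inverse, except for at most three pieces.

Fix $z$ small. Let $\mu$ give mass $z$ to $a,b,c,d$, and mass $z^4$ to their inverses. For $|t|\le1$, let $\mu_t$ be obtained by multiplying the masses of $a^{\pm1},b^{\pm1}$ by $e^t$ and the other masses by $e^{-t}$.

By Greendlinger's lemma, $\Theta(t)$ is continuous in $J$ for the product topology. A nonempty open set of parameters contains a finite $J$, together with $J\cup\{k\}$ for all large $k$. Put $A=A_J$, which is hyperbolic, and $A'=A_{J\cup\{k\}}$. Write $U,V$ for $U_k,V_k$, and $l$ for their length. Write $\mathcal G_t$ for the Green function of $\mu_t$ on $A$. Put
$$m=\mathcal G_0(U)=\mathcal G_0(V)\ge z^l,\qquad\Delta_l=\Theta_{A'}-\Theta_A.$$
Up to the factor $1-|\mu_t|$, $\Delta_l(t)$ is the conditional entropy of a point of $A$ with law $\nu_t$, given its image in $A'$. By Lemma 7.1, it suffices to prove that
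$$\Delta_l(0)\ge cm,\qquad\Delta_l(t)\le m\,e^{-|t|l/5+o(l)}.\tag{7.1}$$
By symmetry we may assume $t\ge0$.

*The words $U$ and $V$.* The word $V$ is geodesic in $\langle c,d\mid V_j,\ j\in J\rangle$. Otherwise, apply Greendlinger's lemma to the reduced form of $wV^{-1}$, with $w$ a shorter geodesic word. The part in $V^{-1}$ is a piece, so $w$ would contain more than half of a relator.

Killing $a,b$, we deduce that every word for $V$ in $A$ has at least $l$ letters among $c^{\pm1},d^{\pm1}$. In particular, $U\ne V$ in $A$. As $U=V$ in $A'$, this gives the first bound in (7.1).

Paths longer than $1.1l$ have total weight at most $e^{-2l}z^l$ if $z$ is small. Therefore
$$\mathcal G_t(U)\le2e^{1.1tl}m,\qquad\mathcal G_t(V)\le2e^{-0.9tl}m.\tag{7.2}$$
A subword of $U$ that omits $j$ letters has Green function at most $(e/z)^j\mathcal G_t(U)$, and similarly for $V$. The exponent sum is a homomorphism $A\to\mathbb Z$. Tilting by it shows that a product of $j$ inverse letters has Green function at most $2z^{3j}$.

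*Points identified in $A'$.* Say that $g\in A$ *contains* a geodesic word $s$ if $g=xsy$ with $\|x\|+\|s\|+\|y\|\le\|g\|+C$. Ancona's inequality ([An], [W, Section 27]) applies to $\mu_t$. It gives $\mathcal G_t(xy)\le C\mathcal G_t(x)\mathcal G_t(y)$ whenever $\|x\|+\|y\|-\|xy\|$ is bounded. So the elements that contain $s$ have total weight at most $C\mathcal G_t(s)$.

Let $g\ne g'$ have the same image in $A'$. A geodesic word for $g^{-1}g'$ in $A$ cannot contain more than half of a relator of $A$. By Greendlinger's lemma, it contains a subword of the cyclic word $(UV^{-1})^{\pm1}$ that omits only $o(l)$ letters. The triangle $(e,g,g')$ is thin, so this subword splits as $s_1^{-1}s_2$, where $g$ contains $s_1$ and $g'$ contains $s_2$.

After exchanging names if necessary, $s_1$ runs forward along $U$ and backward along $V$, and $s_2$ does the opposite. Let $j_1,j_2$ be their numbers of inverse letters. If some $j_i$ equals $l$, then $\mathcal G_t(s_i)\le Cz^{3l}\le Ce^{-l}m$. Otherwise, the positive letters of $s_1$ form one subword of $U$, which omits at most $j_2+o(l)$ letters, and similarly for $s_2$. Ancona's inequality then gives
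$$\mathcal G_t(s_1)\le e^{o(l)}z^{3j_1}(e/z)^{j_2}\mathcal G_t(U),\qquad\mathcal G_t(s_2)\le e^{o(l)}z^{3j_2}(e/z)^{j_1}\mathcal G_t(V).$$
Take the geometric mean with weights $1/3$ and $2/3$, and use (7.2). In all cases,
$$\min\{\mathcal G_t(s_1),\mathcal G_t(s_2)\}\le\varepsilon_l:=m\,e^{-tl/5+o(l)}.$$

Let $\mathcal E$ be the set of $g$ that contain a geodesic subword $s$ of $(UV^{-1})^{\pm1}$ with $\mathcal G_t(s)\le\varepsilon_l$. We have shown that $A\to A'$ is injective outside $\mathcal E$. There are $O(l^2)$ such subwords, so $\nu_t(\mathcal E)\le Cl^2\varepsilon_l$. The conditional entropy is at most
$$H(1_{\mathcal E})-\sum_{g\in\mathcal E}\nu_t(g)\ln\nu_t(g).$$
We have $-\ln\nu_t(g)\le C(1+\|g\|)$, and $\|g\|$ has an exponential tail under $\nu_t$. So this is at most $Cl^3\varepsilon_l$, which proves (7.1) and Theorem 1.3. ∎
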